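# Primitive elements in Ringel–Hall algebras: a projector for all hereditary algebras and a determinant formula for the tame ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Li described the primitive elements in the Ringel–Hall algebra of a tame hereditary algebra. Their description uses primitive elements of tubes, for whose coefficients no closed formula was known. We improve their theorem in two ways. First, we remove the tameness hypothesis: for every hereditary algebra we give an explicit orthogonal projector onto the primitive elements. In the anisotropic degrees of the fundamental set, the primitive elements are exactly the $(-1)$-eigenvectors of the antipode. Second, in the tame case we express every coefficient of a basis as a determinant whose size is at most the rank of a tube.

## 1. Introduction

### 1.1 Notation

Let $A$ be the tensor algebra of a finite $\mathbb F_q$-species with vertex set $I$. Loops and oriented cycles are allowed. This includes all algebras $\mathfrak A(Q,\sigma;q)$ of [DL] and, up to Morita equivalence, all finite-dimensional hereditary $\mathbb F_q$-algebras. Modules are finite-dimensional.

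Let $L_i$ be the nilpotent simple module at $i$, and put $|\alpha|=\sum_i\alpha_i\dim_{\mathbb F_q}L_i$ for $\alpha\in\mathbb NI$. The Euler form is $\langle M,N\rangle=\dim_{\mathbb F_q}\operatorname{Hom}(M,N)-\dim_{\mathbb F_q}\operatorname{Ext}^1(M,N)$, and $(-,-)$ is its symmetrization. The fundamental set $\mathcal F$ consists of the nonzero $\alpha\in\mathbb NI$ with connected support and $(\alpha,i)\le0$ for all $i$.

Put $v=\sqrt q$ and $a_M=|\operatorname{Aut}M|$. Let $F^M_{X_1\dots X_k}$ count filtrations of $M$ with factors $X_1,\dots,X_k$, read from the top. The Ringel–Hall algebra $\mathcal H=\bigoplus_\alpha\mathcal H_\alpha$ has the isomorphism classes $[M]$ as a $\mathbb C$-basis, and
$$[X][Y]=v^{\langle X,Y\rangle}\sum_{[M]}F^M_{XY}[M],\qquad 
\Delta[M]=\sum_{[X],[Y]}v^{\langle X,Y\rangle}\frac{a_Xa_Y}{a_M}F^M_{XY}\,[X]\otimes[Y].$$
We write elements as $f=\sum f(M)[M]$ and set
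$$\{f,g\}=\sum_{[M]}\frac{f(M)\overline{g(M)}}{a_M},\qquad \mathbb I(f)=\sum_{[M]}\frac{f(M)}{a_M}.$$

Let $f$ be supported on the nonzero objects of an extension-closed subcategory $\mathcal A$. We call $f$ *primitive in $\mathcal A$* if
$$\sum_{[M]}\frac{f(M)}{a_M}F^M_{XY}=0\qquad\text{for all nonzero }X,Y\in\mathcal A.\tag{1}$$
For the whole module category this says $\Delta f=f\otimes1+1\otimes f$. Let $\mathcal P_\alpha\subseteq\mathcal H_\alpha$ be the space of these primitive elements, also called cuspidal functions. If $A$ is finite-dimensional and connected, let $\mathcal P^{\rm reg}_\alpha$ be the corresponding space for the category of regular modules.

One has $\mathcal P_i=\mathcal H_i$, and $\mathcal P_\alpha=0$ unless $\alpha\in I\cup\mathcal F$ [SV]. So the problem is to describe $\mathcal P_\alpha$ for $\alpha\in\mathcal F$.

### 1.2 The best previous results

Let $A$ be tame, with minimal imaginary root $\delta$. Hennecart [He] for quivers, and Deng and Li [DL, Theorem 1.1] in general, proved
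$$\mathcal P_{n\delta}=\mathcal P^{\rm reg}_{n\delta}\cap\ker\mathbb I.\tag{2}$$
Deng and Li deduced a basis of $\mathcal P_{n\delta}$. It is built from the normalized primitive elements $p^{(r)}_n$ for nilpotent representations of the cyclic quiver with $r$ vertices.

The coefficients of $p_n^{(1)}$ are classical [Mac, III.7]. For $r>1$, Hubery [Hu] defines $p^{(r)}_n$ recursively from central elements, and Ma [Ma1] writes it as a polynomial in those elements. Ma's recent paper [Ma2] identifies the central elements given by dual Schur functions with dual canonical basis elements, whose coefficients are given by inverse Kazhdan–Lusztig polynomials. Both [He, Remark 5.6] and [DL, §4] note that no closed formula for $p^{(r)}_n$ is known.

For wild quivers, the dimensions of the spaces $\mathcal P_\alpha$ are understood [BS, DHS], and isotropic degrees reduce to the tame case [He]. These results do not construct the elements of $\mathcal P_\alpha$ when $(\alpha,\alpha)<0$. Schiffmann asks for an explicit construction in [Sc, §3.4].

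### 1.3 New results

The antipode $S$ is defined by $S(1)=1$ and $\sum S(f')f''=0$ for $f$ of nonzero degree, where $\Delta f=\sum f'\otimes f''$ with homogeneous terms. Solving this recursion gives the standard formula (compare [X]): for $M\ne0$,
$$S[M]=\sum_{k\ge1}(-1)^k\sum_{[X_1],\dots,[X_k]\ne[0]}\ \sum_{[N]}
q^{\sum_{a<b}\langle X_a,X_b\rangle}\,\frac{a_{X_1}\cdots a_{X_k}}{a_M}\,F^M_{X_1\dots X_k}F^N_{X_1\dots X_k}\,[N].\tag{3}$$
Define
$$B(f,g)=\{f+Sf,g\},\qquad \Theta(f)=\sum|\deg f''|\,S(f')f''.$$
For $\alpha\in\mathcal F$ put
$$h=|\alpha|-\langle\alpha,\alpha\rangle,\qquad \Omega_\alpha=\prod_{c=1}^{h}\frac{q^cS^2-1}{q^c-1}.$$

**Theorem 1.** *Let $A$ be arbitrary and let $\alpha\in\mathcal F$.*

*(a) On $\mathcal H_\alpha$, the operator $S$ is self-adjoint, with eigenvalues in $\{\pm v^{-c}:c=0,1,\dots,h\}$. In particular, $B$ is positive semidefinite.*

*(b) If $(\alpha,\alpha)<0$, then*
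$$\mathcal P_\alpha=\{f\in\mathcal H_\alpha: Sf=-f\}.$$

*(c) The orthogonal projector $\Pi_\alpha:\mathcal H_\alpha\to\mathcal P_\alpha$ is*
$$\Pi_\alpha=\begin{cases}\Omega_\alpha&\text{if }(\alpha,\alpha)<0,\\ |\alpha|^{-1}\,\Theta\,\Omega_\alpha&\text{if }(\alpha,\alpha)=0.\end{cases}$$
*The elements $\Pi_\alpha[M]$, with $M$ indecomposable of dimension vector $\alpha$, span $\mathcal P_\alpha$.*

*(d) If $A$ is finite-dimensional and connected, tame or wild, then*
$$\mathcal P_\alpha=\{f\in\mathcal P^{\rm reg}_\alpha: B(f,f)=0\}.$$

Part (d) extends (2). Indeed, for tame $A$ we show that $B(f,f)$ is a positive multiple of $|\mathbb I(f)|^2$ on $\mathcal P^{\rm reg}_{n\delta}$. Formula (2) itself fails for wild algebras (Example 10). In anisotropic degrees we obtain a projector and a spanning set, but not a distinguished basis. The explicit denominators also give a result in positive characteristic (Corollary 9).

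Our second result is the closed formula. Let $K$ be a field with $t$ elements, let $r\ge1$, and fix automorphisms $\sigma_i$ of $K$ for $i\in\mathbb Z/r$. Let $\mathcal T$ be the category of finite-dimensional graded $K$-spaces $M=\bigoplus_{i\in\mathbb Z/r}M_i$ with a nilpotent operator $x$ whose components $M_i\to M_{i+1}$ are $\sigma_i$-semilinear. For trivial $\sigma_i$ these are the nilpotent representations of the cyclic quiver. We allow semilinear maps in order to cover all tubes of tame species. The indecomposables are the uniserial objects $E_i[l]$, of length $l$ and with top at $i$.

Say that a nonzero $w\in M_i$ *ends at $j$* if the last nonzero term of $w,xw,x^2w,\dots$ lies in $M_j$. Put
$$s_i=\dim_K\ker(x|_{M_i}),\qquad J=\{i:s_i>0\},\qquad C_{ij}=\#\{0\neq w\in M_i: w\text{ ends at }j\}.$$
With $\varphi_m=(1-t)(1-t^2)\cdots(1-t^m)$ and $\varphi_0=1$, define
$$D(M)=\Big(\prod_{i\in J}\varphi_{s_i-1}\Big)\det\big(-C_{ij}\big)_{i,j\in J}.\tag{4}$$

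These numbers can be read off a decomposition $M=\bigoplus_aE_{i_a}[l_a]$. The dimension $\kappa_{i,l}=\dim_K\ker(x^l|_{M_i})$ is the number of pairs $(a,u)$ with $\max(0,l_a-l)\le u<l_a$ and $i_a+u\equiv i\pmod r$. Then
$$s_i=\kappa_{i,1},\qquad C_{ij}=\sum_{l\ge0,\ i+l\equiv j}\big(t^{\kappa_{i,l+1}}-t^{\kappa_{i,l}}\big).$$

**Theorem 2.** *For all $r,n\ge1$, the primitive elements in $\mathcal T$ of dimension vector $(n,\dots,n)$ are the multiples of*
$$p^{(r)}_n=\frac1{1-t^n}\sum_{\underline{\dim}\,M=(n,\dots,n)}D(M)\,[M].$$
*This element has coefficient $1$ on each $E_i[rn]$, and $\mathbb I(p_n^{(r)})=1/(t^n-1)$.*

Now let $A$ be tame, meaning finite-dimensional, connected and of Euclidean type. Each tube $\mathcal T$ is a category of the above kind (see §5). The dimension vectors of its quasi-simple modules add up to $d_{\mathcal T}\delta$ for some integer $d_{\mathcal T}\ge1$. If $d_{\mathcal T}\mid n$, put
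$$D_{\mathcal T,n}=\sum_{M\in\mathcal T,\ \underline{\dim}\,M=n\delta}D(M)\,[M].$$

**Theorem 3.** *For tame $A$ and $n\geq 1$,*
$$\mathcal P_{n\delta}=\Big\{\sum_{\mathcal T:\ d_{\mathcal T}\mid n}c_{\mathcal T}D_{\mathcal T,n}\ :\ \sum c_{\mathcal T}=0\Big\}.$$
*For a fixed such tube $\mathcal T_0$, the differences $D_{\mathcal T,n}-D_{\mathcal T_0,n}$ with $\mathcal T\ne\mathcal T_0$ form a basis. Moreover, there is $\lambda>0$ such that $B(f,f)=\lambda|\mathbb I(f)|^2$ on $\mathcal P^{\rm reg}_{n\delta}$.*

The new content of Theorems 2 and 3 is formula (4) and the statement about $B$. Uniqueness of $p_n^{(r)}$, the value of $\mathbb I(p_n^{(r)})$ and equation (2) are in [Hu, He, DL]. We reprove them along the way, without Fourier transforms or case-by-case dimension counts.

## 2. Preliminaries

We use Green's theorem [Gr]: $\Delta$ is an algebra homomorphism for the product
$$(a\otimes b)(c\otimes d)=v^{(\deg b,\deg c)}ac\otimes bd,$$
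and $\{fg,u\}=\{f\otimes g,\Delta u\}$.

For $\alpha\ne0$, let $\mathcal D_\alpha\subseteq\mathcal H_\alpha$ be spanned by the products $[X][Y]$ with $X,Y\ne0$. By (1) and positive definiteness, there is an orthogonal decomposition
$$\mathcal H_\alpha=\mathcal P_\alpha\oplus\mathcal D_\alpha.\tag{5}$$
A *monomial* is a product $y_1\cdots y_k$ of nonzero homogeneous primitive elements. By induction on $|\alpha|$, the monomials of degree $\alpha$ with $k\ge2$ span $\mathcal D_\alpha$.

Lemmas 4, 5 and 6 are known; see [SV], [BG] and [DL], respectively. We include the short proofs.

**Lemma 4.** *Let $0\ne y\in\mathcal P_\beta$.*

*(i) Either $\beta=i\in I$ with $(i,i)>0$, or $(\beta,j)\le0$ for all $j\in I$. We call $y$ real in the first case and imaginary in the second.*

*(ii) If $z\in\mathcal P_\gamma$ and $(\beta,\gamma)=0$, then $yz=zy$.*

*Proof.* For $z\in\mathcal P_\gamma$ we have
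$$\Delta(yz)=yz\otimes1+y\otimes z+v^{(\beta,\gamma)}z\otimes y+1\otimes yz.$$
If $(\beta,\gamma)=0$, then $yz-zy$ is primitive, so it vanishes by (5).

If $\gamma\ne\beta$, the formula gives
$$\|yz\|=\|zy\|=\|y\|\|z\|,\qquad \{zy,yz\}=v^{(\beta,\gamma)}\|y\|^2\|z\|^2.$$
Take $z=[L_j]$ with $j\ne\beta$. The Cauchy–Schwarz inequality gives $(\beta,j)\le0$, and (i) follows. ∎

**Lemma 5.** *The classes of indecomposables span $\mathcal H_\alpha/\mathcal D_\alpha$. Hence a primitive element that vanishes on all indecomposables is zero. The same holds in $\mathcal T$.*

*Proof.* Let $M=X\oplus Y$ with $X,Y\ne0$. Then $[X][Y]$ is a nonzero multiple of $[M]$ plus a combination of middle terms $N$ of nonsplit sequences $0\to Y\to N\to X\to0$.

For such $N$ we have $\dim\operatorname{Hom}(N,Z)\le\dim\operatorname{Hom}(M,Z)$ for all $Z$. The inequality is strict for $Z=Y$, since $\mathrm{id}_Y$ does not extend to $N$. Therefore
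$$\dim\operatorname{End}N\le\dim\operatorname{Hom}(N,X\oplus Y)<\dim\operatorname{End}M.$$
Induct on $\dim\operatorname{End}M$. ∎

**Lemma 6.** *Let $A$ be finite-dimensional and connected, and let $\alpha\neq0$ satisfy $(\alpha,\alpha)\le0$. Then $\mathcal P_\alpha\subseteq\mathcal P_\alpha^{\rm reg}$.*

*Proof.* It suffices to show that $[M]\in\mathcal D_\alpha$ for every nonregular $M$ of dimension vector $\alpha$. Such an $M$ is decomposable, because indecomposable preprojective or preinjective modules $X$ satisfy $\langle X,X\rangle>0$.

Suppose $M$ has a preprojective summand. Choose an indecomposable one, $X$, that is minimal in the path order of the preprojective component, and write $M=X\oplus Y$. Then $\operatorname{Ext}^1(X,Y)\cong\operatorname{Hom}(Y,\tau X)^*=0$, so $[X][Y]$ is a nonzero multiple of $[M]$. The preinjective case is dual. ∎

**Lemma 7.** *Let $\mathcal A$ be the module category or an extension-closed exact abelian subcategory, and let $f$ be primitive in $\mathcal A$. For $N\in\mathcal A$,*
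$$\sum_{[M]}\frac{f(M)}{a_M}\,|\operatorname{Hom}(N,M)|=\mathbb I(f)+\sum_{U\subseteq N,\ U\in\mathcal A}f(N/U).$$

*Proof.* Let $\operatorname{Inj}$ denote the set of injective homomorphisms, and put
$$\iota_f(N)=\sum_{[M]}\frac{f(M)}{a_M}|\operatorname{Inj}(N,M)|=a_N\sum_{[X]}\sum_{[M]}\frac{f(M)}{a_M}F^M_{XN}.\tag{6}$$
Sorting homomorphisms by their kernels gives
$$\sum_{[M]}\frac{f(M)}{a_M}|\operatorname{Hom}(N,M)|=\sum_{U\subseteq N}\iota_f(N/U).\tag{7}$$
Both identities hold for every $f\in\mathcal H$ and every module $N$. In our situation, only $X,U\in\mathcal A$ contribute. We have $\iota_f(0)=\mathbb I(f)$. For $0\ne N\in\mathcal A$, condition (1) removes all terms of (6) with $X\ne0$, so $\iota_f(N)=f(N)$. ∎

## 3. Arbitrary hereditary algebras

The next proposition is the key step. The antipode reverses monomials, as in the computation for cofree $q$-Hopf algebras in [AL]. We combine this with an inequality modelled on the Casimir argument for Kac–Moody algebras [K, Chapters 9–11].

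**Proposition 8.** *Let $w=y_1\cdots y_k$ be a monomial of degree $\alpha\in\mathcal F$. Put $\beta_a=\deg y_a$ and $c(w)=-\sum_{a<b}(\beta_a,\beta_b)$. Then*
$$S^2w=q^{-c(w)}w,\qquad 0\le c(w)\le h.$$
*If $k\ge2$ and $c(w)=0$, then all $y_a$ are imaginary, $(\beta_a,\beta_b)=0$ for $a\ne b$, and $(\alpha,\alpha)=0$.*

*Proof.* We first show that, for $y\in\mathcal P_\beta$ and homogeneous $f$,
$$S(yf)=-v^{(\beta,\deg f)}S(f)\,y.\tag{8}$$
Green's theorem and the definition of $S$ give
$$0=\sum\Big(S(yf')+v^{(\beta,\deg f')}S(f')\,y\Big)f''.$$
By induction on $|\deg f|$, all terms vanish except the one with $f'\otimes f''=f\otimes1$. This proves (8). Consequently
$$S(y_1\cdots y_k)=(-1)^kv^{-c(w)}y_k\cdots y_1,$$
and so $S^2w=q^{-c(w)}w$.

Next,
$$-2c(w)=\sum_a(\beta_a,\alpha-\beta_a).$$
If $y_a$ is imaginary, its term is $\le0$, since $\alpha-\beta_a\in\mathbb NI$. If $y_a$ is real of degree $i$, its term is $(i,\alpha)-(i,i)<0$. So $c(w)\ge0$. Equality forces all $y_a$ to be imaginary, and then their degrees are pairwise orthogonal.

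In both the real and the imaginary case, $\langle\beta_a,\beta_a\rangle\le|\beta_a|$. Hence
$$c(w)=\sum_a\langle\beta_a,\beta_a\rangle-\langle\alpha,\alpha\rangle\le h.$$

Finally, let $k\ge2$ and $c(w)=0$. Put $\beta=\beta_1$ and $\gamma=\alpha-\beta$. Both are nonzero, both pair nonpositively with every vertex, and $(\beta,\gamma)=0$. Therefore
$$(\beta,j)=0\ \text{ for }j\in\operatorname{supp}\gamma,\qquad(\gamma,j)=0\ \text{ for }j\in\operatorname{supp}\beta.$$
Suppose $\operatorname{supp}\beta\ne\operatorname{supp}\alpha$. By connectedness, some $j\in\operatorname{supp}\alpha\setminus\operatorname{supp}\beta$ is adjacent to $\operatorname{supp}\beta$. Then $j\in\operatorname{supp}\gamma$ and $(\beta,j)<0$, a contradiction. So $\operatorname{supp}\beta=\operatorname{supp}\alpha$, and likewise $\operatorname{supp}\gamma=\operatorname{supp}\alpha$. Thus $(\alpha,j)=0$ on $\operatorname{supp}\alpha$, and $(\alpha,\alpha)=0$. ∎

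**Proof of Theorem 1.** (a) By (3), $\{S[M],[N]\}$ is real and symmetric in $M,N$. So $S$ is self-adjoint. Monomials span $\mathcal H_\alpha$, so Proposition 8 gives the eigenvalues.

It follows that $B(f,f)=0$ if and only if $Sf=-f$. It also follows that $\ker(S^2-1)$ is spanned by the monomials with $c(w)=0$. The operator $\Omega_\alpha$ fixes these monomials and kills all others.

(b) If $(\alpha,\alpha)<0$, the monomials with $c(w)=0$ are exactly those with $k=1$. Hence
$$\mathcal P_\alpha\subseteq\ker(S+1)\subseteq\ker(S^2-1)=\mathcal P_\alpha.$$

(c) If $(\alpha,\alpha)<0$, then $\Omega_\alpha$ fixes $\mathcal P_\alpha$ and kills $\mathcal D_\alpha$, as required.

Let $(\alpha,\alpha)=0$. On $\mathcal P_\alpha$ the operator $\Theta$ is multiplication by $|\alpha|$. It remains to show that $\Theta w=0$ when $c(w)=0$ and $k\ge2$. This is the usual computation for the Dynkin operator. The factors of $w$ have pairwise orthogonal degrees, so they commute by Lemma 4. Write $y_U=\prod_{a\in U}y_a$ for $U\subseteq\{1,\dots,k\}$. Then $\Delta w=\sum_Uy_U\otimes y_{U^c}$ and $S(y_U)=(-1)^{|U|}y_U$. Since $k\geq2$,
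$$\Theta w=\sum_{a=1}^k|\beta_a|\sum_{U\not\ni a}(-1)^{|U|}\,w=0.$$
The spanning statement follows from Lemma 5.

(d) The inclusion $\subseteq$ follows from Lemma 6. Conversely, let $f\in\mathcal P^{\rm reg}_\alpha$ satisfy $B(f,f)=0$. Then $S^2f=f$. So $f=p+g$, where $p\in\mathcal P_\alpha$ and $g$ is a combination of products of at least two imaginary primitive elements. By Lemma 6, these factors are supported on regular modules. Therefore $\{f,g\}=0$. Also $\{p,g\}=0$ by (5). Hence $\{g,g\}=0$ and $f=p$. ∎

Decomposition (5) rests on positivity. The projector lets us transfer it to other coefficient fields.

**Corollary 9.** *Let $\alpha\in\mathcal F$ with $(\alpha,\alpha)<0$. Let $\Bbbk$ be any field in which the integer $m=q\prod_{c=1}^h(q^c-1)$ is nonzero. Then the space of $\Bbbk$-valued solutions of (1) in degree $\alpha$ has dimension $\dim_{\mathbb C}\mathcal P_\alpha$.*

*Proof.* Put $\Lambda=\mathbb Z[1/m]$. Let $\dim_{\mathbb F_q}X\le|\alpha|$. Then $a_X$ is a power of $q$ times a product of orders of groups $\mathrm{GL}_b(\mathbb F_{q^e})$ with $be\le|\alpha|\le h$. So $a_X$ is a unit in $\Lambda$.

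Let $H$ be the $\Lambda$-span of the classes of degree $\alpha$. Let $H'\subseteq H$ be spanned by the elements $\sum_{[M]}F^M_{XY}[M]$ of that degree with $X,Y\ne0$. Formula (3) shows that $S$ preserves $H$ and that $(1+S)H\subseteq H'$.

Now $\Omega_\alpha$ is a polynomial in $S$ over $\Lambda$ with value $1$ at $-1$. Hence $(1-\Omega_\alpha)H\subseteq H'$. By Theorem 1, $\Omega_\alpha H'=0$. Thus $H/H'\cong\Omega_\alpha H$ is free over the principal ideal domain $\Lambda$, of rank $\dim\mathcal P_\alpha$. Sending $f$ to the functional $[M]\mapsto f(M)/a_M$ identifies the solutions of (1) with $\operatorname{Hom}_\Lambda(H/H',\Bbbk)$. ∎

**Example 10.** Take the quiver with three arrows $1\to2$, and $\alpha=(2,2)$. Let $T$ be a $2\times2$ matrix with irreducible characteristic polynomial. Put $M=(1,T,0)$, $M'=(1,0,T)$ and $f=[M]-[M']$.

Both modules are indecomposable and regular, and $\mathbb I(f)=0$. A nonzero regular module is nonzero at both vertices, and neither $M$ nor $M'$ has a submodule of dimension vector $(1,1)$. So $f\in\mathcal P^{\rm reg}_\alpha$.

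Let $Y\subset M$ be a submodule of dimension vector $(1,2)$. Its second arrow is nonzero, so $Y$ does not embed in $M'$. Hence $\{f,[L_1][Y]\}\ne0$. Thus $f\notin\mathcal P_\alpha$, and the analogue of (2) fails.

## 4. Proof of the determinant formula

We first prove that $D$, restricted to dimension vector $(n,\dots,n)$, satisfies (1). The idea is that, for a random extension with semisimple quotient, the rows of the determinant are independent.

### Step 1. Reduction to semisimple quotients

The Hall algebra of $\mathcal T$ is generated by semisimple objects (compare [VV]). To see this, multiply the classes of the layers $x^aM/x^{a+1}M$ in the order $a=0,1,\dots$. Then $M$ occurs in the product.

Any $N$ that occurs has a filtration $(N^a)$ with these layers, so $x^aN\subseteq N^a$. If equality holds for all $a$, then $N\cong M$, because the graded dimensions of the layers determine the indecomposable summands. Otherwise $\sum_a\dim x^aN<\sum_a\dim x^aM$. Induction on this sum proves the claim.

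So it suffices to check (1) for nonzero $X,Y$ with $X$ semisimple. Put $d_i=\dim X_i$, so that $\dim Y_i=n-d_i$.

Choose $\sigma_i$-semilinear maps $\xi_i:X_i\to Y_{i+1}$ independently and uniformly at random. Define $M$ by
$$M_i=X_i\oplus Y_i,\qquad x(a,y)=(0,\xi_i(a)+xy).$$
The map from $(\xi_i)$ to its class in $\operatorname{Ext}^1(X,Y)$ is additive and surjective. Riedtmann's formula states that
$$\frac{F^M_{XY}}{a_M}=\frac{|\operatorname{Ext}^1(X,Y)_M|}{a_Xa_Y|\operatorname{Hom}(X,Y)|},$$
where the subscript selects the classes with middle term $M$. So we must prove that the expectation $\mathbb E\,D(M)$ is zero.

### Step 2. Independence of the rows

Put $b_i=\dim\ker(x|_{Y_i})$ and $J'=\{i:b_i>0\}$. Then $\emptyset\ne J'\subseteq J$.

For a subspace $W\subseteq M_i$, let $\nu(W)\in\mathbb Z^{\mathbb Z/r}$ be the vector whose $j$-th entry counts the nonzero elements of $W$ that end at $j$. Row $i$ of $C$ is $\nu(M_i)$. A vector outside $\ker x$ ends where its image ends. So, with $\mathbf e_i$ the unit vector,
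$$\nu(M_i)=(t^{s_i}-1)\,\mathbf e_i+t^{s_i}\,\nu(xM_i).\tag{9}$$

Here $xM_i=\xi_i(X_i)+xY_i\subseteq Y_{i+1}$. Vectors of $Y$ end in $J'$, and where they end does not depend on $\xi$. This has two consequences.

First, $s_i$ and $\nu(M_i)$ depend only on $\xi_i$.

Second, for $j\in J\setminus J'$ the only nonzero entry in column $j$ is $C_{jj}=t^{s_j}-1$. Expand (4) along these columns, and use $\varphi_{s_i}=1$ for $i\notin J$. This gives
$$D(M)=\prod_{i\notin J'}\varphi_{s_i}\cdot\det(\rho_i)_{i\in J'},\qquad \rho_i=-\varphi_{s_i-1}\,\nu(M_i)\in\mathbb Z^{J'}.$$

By independence and multilinearity,
$$\mathbb E\,D(M)=\prod_{i\notin J'}\mathbb E\varphi_{s_i}\cdot\det(\mathbb E\rho_i)_{i\in J'}.\tag{10}$$

### Step 3. Two vanishing moments

Write $(z)_m=\prod_{a=0}^{m-1}(1-zt^a)$. Let $\bar\xi_i:X_i\to Y_{i+1}/xY_i$ be the map induced by $\xi_i$. Its target has dimension $c_i=b_i+d_i-d_{i+1}$, and $s_i=b_i+\dim\ker\bar\xi_i$.

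The $t$-binomial theorem says that, for a $K$-space $V$,
$$(z)_{\dim V}=\sum_{U\subseteq V}(-z)^{\dim U}\,t^{\binom{\dim U}2}.$$
A given subspace $U\subseteq X_i$ lies in $\ker\bar\xi_i$ with probability $t^{-c_i\dim U}$. Hence $\mathbb E\,(z)_{\dim\ker\bar\xi_i}=(zt^{-c_i})_{d_i}$. Using $(z)_{b+m}=(z)_b(zt^b)_m$, we obtain
$$\mathbb E\,(z)_{s_i}=(z)_{b_i}\prod_{a=d_{i+1}-d_i}^{d_{i+1}-1}(1-zt^a).$$

Set $z=t$. The factor with $a=-1$ gives
$$\mathbb E\varphi_{s_i}=0\qquad\text{if }d_{i+1}<d_i.\tag{11}$$
For $i\in J'$, divide by $1-z$ and set $z=1$. The factor with $a=0$ gives
$$\mathbb E\varphi_{s_i-1}=0\qquad\text{if }i\in J'\text{ and }0<d_{i+1}\le d_i.\tag{12}$$

### Step 4. The expression (10) vanishes

*Suppose all $d_i$ are equal.* They are positive, since $X\ne0$. The entries of $\rho_i$ sum to $-\varphi_{s_i-1}(t^n-1)$. By (12), every row $\mathbb E\rho_i$ has sum zero. So the determinant in (10) vanishes.

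*Otherwise there is an $i$ with $d_{i+1}<d_i$.* If $i\notin J'$, then (10) vanishes by (11). Assume $i\in J'$ and put $W=xY_i$. This is a proper subspace of $Y_{i+1}$, because $c_i>0$.

The distribution of $\bar\xi_i$ is invariant under $\mathrm{GL}(Y_{i+1}/W)$. So, given $s_i=s$, each vector of $Y_{i+1}\setminus W$ lies in $xM_i$ with the same probability
$$\frac{t^{n-s}-|W|}{|Y_{i+1}|-|W|}.$$
By (9),
$$\mathbb E\big[\nu(M_i)\mid s_i=s\big]=(t^s-1)\mathbf e_i+t^s\nu(W)+\frac{t^n-t^s|W|}{|Y_{i+1}|-|W|}\big(\nu(Y_{i+1})-\nu(W)\big).$$
The right side has the form $u+(1-t^s)u'$, with $u,u'$ independent of $s$ and
$$u=\nu(W)+\frac{t^n-|W|}{|Y_{i+1}|-|W|}\big(\nu(Y_{i+1})-\nu(W)\big).$$
Since $\varphi_{s-1}(1-t^s)=\varphi_s$, equation (11) gives
$$\mathbb E\rho_i=-(\mathbb E\varphi_{s_i-1})\,u.$$

If $d_{i+1}>0$, this row is zero by (12).

If $d_{i+1}=0$, then $|Y_{i+1}|=t^n$, so $u=\nu(Y_{i+1})$. Let $j$ be the first element of $J'$ in the list $i+1,i+2,\dots,i+r$. The maps $Y_{i+1}\to\dots\to Y_j$ are injective. They are bijective, because $\dim Y_{i+1}=n$ is the largest possible dimension. Hence $d_j=0$, and in particular $j\ne i$. Moreover $\nu(M_j)=\nu(Y_j)=\nu(Y_{i+1})$. So rows $i$ and $j$ in (10) are both multiples of $u$, and the determinant vanishes.

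Thus $D$ is primitive.

### Step 5. Normalization and uniqueness

For $M=E_i[rn]$ the set $J$ has one element $j$, with $s_j=1$ and $C_{jj}=t^n-1$. So $D(M)=1-t^n$.

Let $f$ be any primitive element of dimension vector $(n,\dots,n)$. Apply Lemma 7 with $N=E_i[rn]$. Every $M$ of this dimension vector is killed by $x^{rn}$, so $|\operatorname{Hom}(N,M)|=|M_i|=t^n$. No proper quotient of $N$ has this dimension vector. We obtain
$$f(E_i[rn])=(t^n-1)\,\mathbb I(f)\qquad\text{for every }i.$$
The $E_i[rn]$ are all the indecomposables of this dimension vector. By Lemma 5, $f$ is therefore determined by $\mathbb I(f)$. Taking $f=p_n^{(r)}$ gives $\mathbb I(p^{(r)}_n)=1/(t^n-1)$. This proves Theorem 2. ∎

### Examples

For $r=1$, Theorem 2 gives Macdonald's coefficient $\varphi_{\ell-1}$ on a module with $\ell$ Jordan blocks.

For $r=n=2$, the coefficients are as follows, up to exchanging the two vertices.

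| $M$ | $p_2^{(2)}(M)$ |
|---|---|
| $E_0[4]$ | $1$ |
| $E_0[3]\oplus E_1[1]$ | $1-t$ |
| $E_0[2]^{\oplus2}$ | $1-t$ |
| $E_0[2]\oplus E_1[2]$ | $(1-t)^2$ |
| $E_0[2]\oplus E_0[1]\oplus E_1[1]$ | $(1-t)^2$ |
| $E_0[1]^{\oplus2}\oplus E_1[1]^{\oplus2}$ | $(1-t)^2(1-t^2)$ |

For $M=\bigoplus_{i\in\mathbb Z/r}E_i[n]$, the matrix $C$ is circulant. Its eigenvalues are $(t-1)\sum_{l=0}^{n-1}(\zeta t)^l$ with $\zeta^r=1$. With $g=\gcd(r,n)$, this gives
$$p_n^{(r)}(M)=\frac{(1-t)^r\,(1-t^{rn/g})^g}{(1-t^r)(1-t^n)}.$$

## 5. Tame algebras

Let $A$ be tame. We use the following standard facts [DR, R].

- The form $(-,-)$ is positive semidefinite with radical $\mathbb Z\delta$, and all $\delta_i>0$.
- Every module is a sum $P\oplus R\oplus Q$ of a preprojective, a regular and a preinjective module. For regular $M$ one has $\operatorname{Ext}^1(P,M)=0=\operatorname{Hom}(Q,M)$.
- The regular modules form an extension-closed exact abelian subcategory, which is the direct sum of its tubes. Each tube is a connected uniserial category with finitely many simple objects and with indecomposables of every length.

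By Gabriel's description of uniserial categories [Ga], a tube is the category of finite length modules over a basic hereditary order over a complete, possibly noncommutative, discrete valuation ring. Here that ring is an $\mathbb F_q$-algebra whose residue field $K$ is the finite endomorphism field of a quasi-simple module. Since $K/\mathbb F_q$ is separable, the ring is a skew power series ring over $K$. So the tube is one of the categories $\mathcal T$ of §1.3.

**Proof of Theorem 3.**

*Step 1: the regular primitive elements.* If $M=M'\oplus M''$ with nonzero summands lying in disjoint sets of tubes, then $[M]=[M'][M'']$. Also, each tube is closed under extensions, regular submodules and regular quotients. So the regular primitive elements are exactly the sums of primitive elements of individual tubes.

An object $M$ of a tube satisfies
$$\langle M,M\rangle=\tfrac12[K:\mathbb F_q]\sum_i(\dim_KM_i-\dim_KM_{i+1})^2.$$
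Hence $\underline{\dim}\,M=n\delta$ if and only if $\dim_KM_i=n/d_{\mathcal T}$ for all $i$. By Theorem 2, the elements $D_{\mathcal T,n}$ with $d_{\mathcal T}\mid n$ form a basis of $\mathcal P^{\rm reg}_{n\delta}$, and $\mathbb I(D_{\mathcal T,n})=-1$. The description of $\mathcal P_{n\delta}$ therefore follows from (2), which we now prove directly.

*Step 2: the inclusion $\subseteq$ in (2).* Let $f\in\mathcal P_{n\delta}$. By Lemma 6, $f\in\mathcal P^{\rm reg}_{n\delta}$. Apply Lemma 7 with $N$ a simple projective module $L_j$. It gives $q^{\langle j,n\delta\rangle}\mathbb I(f)=\mathbb I(f)$. Since $\langle j,n\delta\rangle>0$, we get $\mathbb I(f)=0$.

*Step 3: the inclusion $\supseteq$ in (2).* Let $f\in\mathcal P^{\rm reg}_{n\delta}$ with $\mathbb I(f)=0$. Let $N=P\oplus R\oplus Q$ be any module with $\dim_{\mathbb F_q}N<|n\delta|$. For regular $M$ of dimension vector $n\delta$,
$$|\operatorname{Hom}(N,M)|=q^{\langle P,n\delta\rangle}\,|\operatorname{Hom}(R,M)|.$$
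Apply Lemma 7 to $R$ in the regular category. No quotient of $R$ has dimension vector $n\delta$, so the left side of (7) vanishes for $N$. Induction on $\dim N$ in (7) now gives $\iota_f(N)=0$ for all such $N$. Taking $\underline{\dim}\,N=n\delta-i$ in (6), we conclude that
$$\{f,[L_i]\,g\}=0\qquad\text{for all }i\in I,\ g\in\mathcal H.\tag{13}$$

Let $\beta$ be the degree of an imaginary primitive element. Then $(\beta,j)\le0$ for all $j$ and $(\beta,\delta)=0$, so $\beta$ lies in the radical. By Lemma 4, imaginary primitive elements commute with all primitive elements.

Consider a monomial of degree $n\delta$ with at least two factors. If it has a real factor, we can move the first such factor to the front. The monomial is then orthogonal to $f$ by (13). Otherwise, all its factors are supported on regular modules by Lemma 6, and it is orthogonal to $f$ because $f\in\mathcal P^{\rm reg}_{n\delta}$. So $f\perp\mathcal D_{n\delta}$, and $f$ is primitive.

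*Step 4: the form $B$.* By Theorem 1(a), Theorem 1(d) and (2), the restriction of $B$ to $\mathcal P^{\rm reg}_{n\delta}$ is a positive semidefinite Hermitian form with null space $\ker\mathbb I$. Hence $B(f,f)=\lambda|\mathbb I(f)|^2$ for some $\lambda>0$. ∎

Finally, let $A$ be any finite-dimensional hereditary algebra, and let $\alpha\in\mathcal F$ satisfy $(\alpha,\alpha)=0$. Then $(\alpha,j)=0$ on $\operatorname{supp}\alpha$, so the support is of Euclidean type [K, Chapter 4]. The space $\mathcal P_\alpha$ depends only on the algebra of this support. Thus Theorem 3 gives a basis in closed form in every isotropic degree of $A$, and Theorem 1 covers all other degrees in $\mathcal F$.

## References

[AL] M. Aguiar, A. Lauve, *The characteristic polynomial of the Adams operators on graded connected Hopf algebras*, arXiv:1403.7584.

[BG] A. Berenstein, J. Greenstein, *Primitively generated Hall algebras*, Pacific J. Math. 281 (2016), 287–331.

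[BS] T. Bozec, O. Schiffmann, *Counting absolutely cuspidals for quivers*, Math. Z. 292 (2019), 133–149.

[DHS] B. Davison, L. Hennecart, S. Schlegel Mejia, *BPS algebras and generalised Kac–Moody algebras from 2-Calabi–Yau categories*, arXiv:2303.12592.

[DL] B. Deng, W. Li, *Primitive elements in Ringel–Hall algebras of tame hereditary algebras*, arXiv:2603.08169.

[DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

[Ga] P. Gabriel, *Indecomposable representations II*, Symposia Mathematica XI (1973), 81–104.

[Gr] J. A. Green, *Hall algebras, hereditary algebras and quantum groups*, Invent. Math. 120 (1995), 361–377.

[He] L. Hennecart, *Isotropic cuspidal functions in the Hall algebra of a quiver*, Int. Math. Res. Not. 2021, no. 15, 11514–11564.

[Hu] A. Hubery, *Symmetric functions and the centre of the Ringel–Hall algebra of a cyclic quiver*, Math. Z. 251 (2005), 705–719.

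[K] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[Ma1] R. Ma, *Primitive elements in the Hall algebra of a cyclic quiver*, arXiv:2403.18065.

[Ma2] R. Ma, *$\hat{\mathcal A}^{(1)}_{n-1}$ dual canonical basis and inverse Kazhdan–Lusztig polynomials of completely periodic type*, arXiv:2612.13397.

[Mac] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[R] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976), 269–302.

[Sc] O. Schiffmann, *Kac polynomials and Lie algebras associated to quivers and curves*, arXiv:1802.09760.

[SV] B. Sevenhant, M. Van den Bergh, *A relation between a conjecture of Kac and the structure of the Hall algebra*, J. Pure Appl. Algebra 160 (2001), 319–332.

[VV] M. Varagnolo, E. Vasserot, *On the decomposition matrices of the quantized Schur algebra*, Duke Math. J. 100 (1999), 267–297.

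[X] J. Xiao, *Drinfeld double and Ringel–Green theory of Hall algebras*, J. Algebra 190 (1997), 100–144.
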